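\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\bone}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
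\newcommand{\cX}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Kernels of positivity preservers in fixed dimension]%
{Kernels of matrix positivity preservers in fixed dimension:
positive definiteness and the absence of cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be any continuous function that acts entrywise to preserve positive
semidefiniteness on $N \times N$ matrices with entries in $(0,\rho)$ or
$[0,\rho]$, where $N \geq 2$. We compute the kernel of $f[A]$ for every
such matrix $A$. If the rows of $A$ are distinct and non-zero then $f[A]$ is
positive definite, unless $f$ is a sum of fewer than $N$ powers on an
explicit interval. For polynomials and sums of real powers, the kernel depends
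only on which exponents occur, so negative coefficients never lower the rank.

This extends to all preservers a theorem of Belton, Guillot, Khare and Putinar
on sums of $N+1$ powers. We also remove their additional hypothesis at the
sharp threshold, including on the complex disc, and answer their question on
equality in the associated Rayleigh-quotient bound.

When negative or complex entries are allowed, cancellation in a polynomial
preserver lowers the rank by at most one. We show that this loss occurs in
every dimension, over both $\R$ and $\C$.
\end{abstract}

\maketitle

\section{Background and setup}

Applying a function $f$ to every entry of a matrix $A = (a_{ij})$ produces the
matrix $f[A] := (f(a_{ij}))$. When $f(x) = x^\alpha$ we write
$A^{\circ\alpha}$, with $0^0 := 1$. For $\Delta \subseteq \C$, let
$\cP_N(\Delta)$ be the set of positive semidefinite $N \times N$ matrices with
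entries in $\Delta$, and let $\cP_N^1(\Delta)$ consist of those with rank at
most one. The function $f$ \emph{preserves positivity} on such a set if $f[A]$
is positive semidefinite for each $A$ in it.

By the work of Schur, Schoenberg and Rudin \cite{Schur,Schoenberg,Rudin}, the
functions that preserve positivity on $\cP_N((-1,1))$ for all $N$ are the power
series with non-negative coefficients. For a single value of $N$ there are many
more. Loewner and Horn found necessary conditions \cite{Horn}, Vasudeva settled
the case $N = 2$ \cite{Vasudeva}, and FitzGerald and Horn treated real powers
\cite{FH}. Preservers with negative coefficients, and sharp bounds for these
coefficients, were obtained by Belton, Guillot, Khare and Putinar \cite{BGKP1}
and by Khare and Tao \cite{KT}. Recently, Bouthat and Guillot \cite{BG}
characterised all preservers on $\cP_N((0,\rho))$ by differential inequalities.

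Our subject is the kernel of $f[A]$. If $f = \sum_k c_k z^k$ has non-negative
coefficients then
\begin{equation}\label{Enocancel}
\ker f[A] = \bigcap_{k : c_k \neq 0} \ker A^{\circ k},
\end{equation}
because each term is positive semidefinite. Simultaneous kernels of Hadamard
powers are studied in \cite{BGKP1,BGKPker}, and positive definiteness in all
dimensions at once in \cite{Pinkus}. When some coefficients are negative, the
terms could cancel and enlarge the kernel. One might expect this to happen on
the boundary of the cone of preservers. We show that it never does for matrices
with non-negative entries.

\subsection{Preservers produce no cancellation on non-negative matrices}

The closest earlier result is the following theorem of Belton, Guillot, Khare
and Putinar.

\begin{theorem}[{\cite[Theorems~1.3, 2.2 and~2.8]{BGKP2}}]\label{Told}
Let $N \geq 2$ and $0 < \rho < \infty$. Given real exponents
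$n_0 < \cdots < n_{N-1} < M$ and positive $c_0$, \ldots, $c_{N-1}$, set
\[
h(z) := \sum_{j=0}^{N-1} c_j z^{n_j}, \quad
f(z) := h(z) + c' z^M, \quad
\cC := \sum_{j=0}^{N-1} \frac{\rho^{M-n_j}}{c_j}
\prod_{k \neq j} \Bigl( \frac{M-n_k}{n_j-n_k} \Bigr)^2.
\]
Let $A$ belong to one of the following sets:
\begin{enumerate}
\item[(a)] $\cP_N^1((0,\rho))$, or $\cP_N^1([0,\rho])$ if $n_0 \geq 0$;
\item[(b)] $\cP_N([0,\rho])$, if the exponents lie in
$\Z_+ \cup [N-1,\infty)$;
\item[(c)] $\cP_N(\overline{D}(0,\rho))$, if the exponents lie in $\Z_+$ and
$n_j = n_0 + j$ for all $j$.
\end{enumerate}
If $c' > -\cC^{-1}$, the rows of $A$ are distinct, and $n_0 = 0$ when one of
them is zero, then $f[A]$ is positive definite. This conclusion also holds for
$c' = -\cC^{-1}$ if some row of $A$ has distinct entries, and $n_0 = 0$ when
one of these entries is zero.
\end{theorem}

In each setting, $f$ preserves positivity exactly when $c' \geq -\cC^{-1}$, and
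this remains so in (b) for exponents in $\Z_+ \cup [N-2,\infty)$; see
\cite[Theorem~1.1]{BGKP1} and \cite[Theorem~1.11]{KT}. Two further cases of
definiteness are known. Jain \cite{Jain}, extending work of Horn and Yang
\cite{HY}, showed that $A^{\circ\alpha}$ is positive definite if $\alpha > N-2$
and no two rows of $A \in \cP_N([0,\infty))$ are linearly dependent. A
criterion of Karlin \cite{Karlin}, recalled in \cite[Lemma~2.1]{BG}, treats
matrices of rank one when $f$ is smooth and a Hankel matrix of its derivatives
is positive definite everywhere.

Our main theorem makes no assumption on the form of $f$. We need some notation
to state it.

\begin{definition}\label{Dsetup}
Let $0 < \rho \leq \infty$. Throughout, $I$ is a real interval with
$(0,\rho) \subseteq I \subseteq [0,\rho]$.
\begin{enumerate}
\item An \emph{$N$-preserver} on $I$ is a continuous function $f : I \to \R$
that preserves positivity on $\cP_N(I)$. A \emph{rank-one $N$-preserver} is
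defined in the same way using $\cP_N^1(I)$.

\item A function is a \emph{power sum} on a non-empty open interval
$J \subseteq (0,\rho)$ if it equals $\sum_{\alpha \in S} c_\alpha x^\alpha$
there, where $S \subseteq \R$ is finite, possibly empty, and each $c_\alpha$ is
real and non-zero. Its \emph{length} is $|S|$. This expression is determined by
its values on any open subinterval.

\item If $N \geq 2$ and $A \in \cP_N(I)$ has distinct rows, let
\[
J(A) := \begin{cases}
(\min_i a_{ii}, \max_i a_{ii}) & \text{if $A$ has rank one}, \\
(0, \max_i a_{ii}) & \text{otherwise}.
\end{cases}
\]

\item For $A \in \cP_N(I)$ and $\alpha \in \Z_+$, let
$\cK_\alpha(A) := \ker A^{\circ\alpha} \subseteq \R^N$. For all other real
$\alpha$, divide the indices of the non-zero rows of $A$ into classes, two
indices being in the same class when their rows are proportional, and let
\[
\cK_\alpha(A) := \Bigl\{ \bv \in \R^N :
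\sum_{i \in C} a_{ii}^{\alpha/2} v_i = 0 \text{ for every class } C \Bigr\}.
\]
\end{enumerate}
\end{definition}

A function that preserves positivity on $\cP_N((0,\rho))$, where $N \geq 2$, is
automatically continuous \cite[Theorem~2]{Vasudeva}. Thus the continuity of an
$N$-preserver is a restriction only at the end points of $I$.

\begin{theorem}\label{Tmain}
Let $f$ be an $N$-preserver on $I$, where $N \geq 2$, and let $A \in \cP_N(I)$
have distinct rows.
\begin{enumerate}
\item Suppose $f$ is not a power sum of length less than $N$ on $J(A)$. Then
$f[A]$ is positive definite, unless $A$ has a zero row and $f(0) = 0$, in which
case the corresponding coordinate vector spans $\ker f[A]$.

\item Suppose $f$ is a power sum on $J(A)$, with set of exponents $S$. Then
\[
\ker f[A] = \bigcap_{\alpha \in S} \cK_\alpha(A).
\]
\end{enumerate}
If $A$ has rank one, it is enough that $f$ be a rank-one $N$-preserver.
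\end{theorem}

The two parts cover every $f$, and repeated rows can simply be merged, so the
kernel is determined in all cases. The theorem has to be local in nature: the
$2$-preserver $\max\{1,x\}$ is a single power on $(0,1)$ and on $(1,\infty)$,
but is not a power sum on any interval containing $1$. For functions that are
power sums everywhere, we obtain the following.

\begin{corollary}\label{Cpower}
Let $f(x) = \sum_{\alpha \in S} c_\alpha x^\alpha$ be an $N$-preserver on $I$,
where $N \geq 2$, the set $S$ is finite and the non-zero coefficients
$c_\alpha$ have arbitrary signs. Then
\[
\ker f[A] = \bigcap_{\alpha \in S} \cK_\alpha(A)
\qquad \text{for all } A \in \cP_N(I).
\]
In particular, \eqref{Enocancel} holds if $f$ is a polynomial. If $A$ has
exactly $m$ different rows, $|S| \geq m$, and $f(0) \neq 0$ when $A$ has a zero
row, then $f[A]$ has rank $m$.
\end{corollary}

Theorem~\ref{Tmain} also identifies the functions that send every matrix with
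distinct rows to a positive definite one. This strict counterpart of the
Bouthat--Guillot theorem is Corollary~\ref{Cstrict}.

\subsection{Negative and complex entries}

On the complex disc, distinct rows suffice at the threshold as well, and any
number of negative terms may follow the positive ones.

\begin{theorem}\label{Tdisc}
Let $N \geq 2$, $0 < \rho < \infty$ and $n_0 \in \Z_+$. Suppose the polynomial
\[
f(z) = z^{n_0} \Bigl( \sum_{j=0}^{N-1} c_j z^j - \sum_{k \geq N} d_k z^k \Bigr),
\qquad \text{where } c_j > 0 \text{ and } d_k \geq 0,
\]
preserves positivity on $\cP_N^1((0,\rho))$. If
$A \in \cP_n(\overline{D}(0,\rho))$ has distinct rows, where $n \leq N$, and
$n_0 = 0$ when $A$ has a zero row, then $f[A]$ is positive definite.
\end{theorem}

These results suggest that \eqref{Enocancel} might hold for all polynomial
preservers on a disc or a symmetric interval. This is false in every dimension,
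and we find the exact extent of the failure.

\begin{theorem}\label{Tloss}
Let $N \geq 2$ and let $\F$ be $\R$ or $\C$.
\begin{enumerate}
\item Let $\Delta$ be $\F$, or an open or closed ball about $0$ in $\F$. If the
real polynomial $f = \sum_k c_k z^k$ preserves positivity on $\cP_N(\Delta)$
and $A \in \cP_N(\Delta)$, then $\bigcap_{c_k \neq 0} \ker A^{\circ k}$ has
codimension at most one in $\ker f[A]$.

\item There exist a real polynomial $f$ with $c_0$, \ldots, $c_{N-1} > 0$ that
preserves positivity on the whole of $\cP_N(\F)$, and a vector $\bu \in \F^N$
with distinct non-zero entries, such that $f[\bu\bu^*]$ is singular. If
$\F = \R$ then $\bu$ may be taken to have exactly one negative entry.
\end{enumerate}
\end{theorem}

In part (2), the right-hand side of \eqref{Enocancel} is zero for
$A = \bu\bu^*$, by the Vandermonde determinant. After rescaling, the bound in
part (1) is therefore attained by a matrix with entries in the interior of any
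given $\Delta$.

\subsection*{Organisation of the paper}

Section~\ref{Sone} proves Theorem~\ref{Tmain} for matrices of rank one, by
showing that a single vanishing minor forces all the minors on a rectangle to
vanish. Section~\ref{Sall} passes to arbitrary rank and derives the
corollaries. Section~\ref{Sdisc} contains the proof of Theorem~\ref{Tdisc} and
the answer to \cite[Question~4.4]{BGKP2}. Theorem~\ref{Tloss} is proved in
Section~\ref{Sloss}, which ends with a list of symbols.

\section{Vanishing minors and matrices of rank one}\label{Sone}

The main result of this section is the following rigidity theorem.

\begin{theorem}\label{Trigid}
Let $f$ be a rank-one $N$-preserver on $I$, where $N \geq 2$.
\begin{enumerate}
\item If $f$ is a power sum of length at most $N-2$ on some interval, then it
equals this power sum on all of $(0,\rho)$.

\item Let $\bu\bu^T \in \cP_N^1(I)$, where $0 \leq u_1 < \cdots < u_N$ and
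$f(0) \neq 0$ if $u_1 = 0$. If $f[\bu\bu^T]$ is singular then $f$ is a power
sum of length less than $N$ on $(u_1^2,u_N^2)$.
\end{enumerate}
\end{theorem}

We first collect three standard facts that are used throughout the paper.

First, a function that preserves positivity in dimension $N$ does so in all
lower dimensions, as rows and columns may be repeated.

Second, if $H$ is positive semidefinite and $\bv$ lies in the kernel of a
principal submatrix, then the extension of $\bv$ by zeros lies in $\ker H$. We
refer to this as \emph{bordering}.

Third, an \emph{exponential polynomial} is a function
$t \mapsto \sum_l \pi_l(t) r_l^t$, with distinct \emph{bases} $r_l > 0$ and
non-zero real polynomials $\pi_l$. Its \emph{order} is
$\sum_l (1 + \deg \pi_l)$. By Rolle's theorem \cite[Part~V, Problem~75]{PS},
\begin{equation}\label{Ezeros}
\text{an exponential polynomial of order $n \geq 1$ has at most $n-1$ real
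zeros,}
\end{equation}
counted with multiplicity. In particular, a square matrix $(u_i^{\alpha_j})$ is
invertible if the $u_i$ are distinct and positive and the $\alpha_j$ are
distinct and real.

Now let $f$ be as in Theorem~\ref{Trigid} and set
$X := \{ x \geq 0 : x^2 \in I \}$. Given $W$, $W' \subseteq X$, an
\emph{$r$-minor} on $W \times W'$ is a determinant
$\det (f(x_i y_j))_{i,j=1}^r$ with nodes $x_1 < \cdots < x_r$ in $W$ and
$y_1 < \cdots < y_r$ in $W'$. The next lemma follows from classical results on
Hankel kernels; for its first part, compare \cite[Section~4]{Khare}.

\begin{lemma}\label{Lhankel}
Let $1 \leq r \leq N$.
\begin{enumerate}
\item Every $r$-minor on $X \times X$ is non-negative.
\item If $W = (a,b) \subseteq X$ and every $r$-minor on $W \times W$ vanishes,
then $f$ is a power sum of length less than $r$ on $(a^2,b^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may add $\epsilon(1 + x + \cdots + x^{N-1})$ to $f$ and let
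$\epsilon \to 0^+$ at the end. We may therefore assume that $f[\bw\bw^T]$ is
positive definite whenever $\bw$ has at most $N$ entries, all distinct and in
$X$. Fix $q > 1$. A minor with consecutive nodes $x_i = q^{k+i}$ and
$y_j = q^{l+j}$ equals $\det f[\bw\bw^T]$ for $w_i = q^{i+(k+l)/2}$, so it is
positive. Fekete's criterion \cite{Fekete} states that, if all the minors of a
matrix of size at most $N$ with consecutive rows and columns are positive, then
so are all its minors of size at most $N$. This proves (1) for nodes that are
integer powers of $q$. Letting $q \to 1$ gives the general case, by continuity.

In (2), the kernel $f(xy)$ has rank less than $r$ on $W \times W$. Its
principal minors of every size are therefore non-negative, so it is positive
semidefinite. The Bernstein--Widder theorem \cite{Widder},
\cite[Theorem~5.5.4]{Akhiezer} states that a continuous positive semidefinite
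kernel $\varphi(s+t)$ on an open interval is given by
$\varphi(t) = \int_\R e^{\alpha t} \,\rd\sigma(\alpha)$ for some positive
measure $\sigma$. Hence $f(x) = \int_\R x^\alpha \,\rd\sigma(\alpha)$ on
$(a^2,b^2)$. Choose $\bw \in W^r$ with distinct entries and a non-zero
$\bv \in \ker f[\bw\bw^T]$. Then
\[
\int_\R \Bigl( \sum_{i=1}^r v_i w_i^\alpha \Bigr)^2 \rd\sigma(\alpha) = 0,
\]
so $\sigma$ is supported on at most $r-1$ points, by \eqref{Ezeros}.
\end{proof}

The following lemma uses the three-term determinant identity that underlies
Fekete's criterion.

\begin{lemma}\label{Lrectangle}
Let $2 \leq r \leq N$. Suppose the $r$-minor with nodes $x_1 < \cdots < x_r$
and $y_1 < \cdots < y_r$ vanishes, and all $(r-1)$-minors on
$[x_1,x_r] \times [y_1,y_r]$ are positive. Then all $r$-minors on this
rectangle vanish.
\end{lemma}

\begin{proof}
Put $b(x) := (f(xy_1),\ldots,f(xy_r))$. The vectors $b(x_1)$, \ldots,
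$b(x_{r-1})$ are linearly independent and their span contains $b(x_r)$. We
claim that it contains $b(x)$ for every $x \in [x_1,x_r]$.

Suppose $x$ is not one of the $x_i$. List the values of $b$ at $x$, $x_1$,
\ldots, $x_r$ in increasing order of the argument, as $b_0$, \ldots, $b_r$, so
that $b(x) = b_l$ with $0 < l < r$. Let $\delta_i$ be the determinant formed by
these rows when $b_i$ is omitted. Then $\delta_i \geq 0$ by
Lemma~\ref{Lhankel}(1), $\delta_l = 0$, and $\sum_i (-1)^i \delta_i b_i = 0$.
Delete the last coordinate in this identity, and take the determinant with the
$r-2$ shortened rows $b_i$ for which $i \notin \{0,l,r\}$. Since moving $b_r$
past these rows contributes the sign $(-1)^{r-2}$, we obtain
\[
\delta_0 \, \mu + \delta_r \, \mu' = 0,
\]
where $\mu$ and $\mu'$ are $(r-1)$-minors on the rectangle. Thus
$\delta_r = 0$, which proves the claim.

It follows that every $r$-minor on the rectangle with column nodes $y_1$,
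\ldots, $y_r$ vanishes. Applying the same argument to each of these, with rows
and columns exchanged, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trigid}]
For (1), let $p$ be the power sum, let $r \leq N-2$ be its length, and let
$(a,b) \subseteq (0,\rho)$ be a maximal open interval on which $f = p$. Given
$y_0 < \cdots < y_r$ in $(\sqrt{a},\sqrt{b})$, choose a non-zero $\bv$
orthogonal to $\by^{\circ\alpha}$ for each exponent $\alpha$ of $p$. By
\eqref{Ezeros}, no entry of $\bv$ is zero. We have $f[\by\by^T]\bv = 0$, and as
$r+2 \leq N$ we may append a further entry $z$ to $\by$. Bordering gives
$\sum_i v_i f(y_i z) = 0$. The same holds for $p$, so
\[
\sum_{i=0}^r v_i \, (f-p)(y_i z) = 0
\qquad \text{for all } z \in (0,\sqrt{\rho}).
\]
If $b < \rho$, choose $y_r > b/\sqrt{\rho}$ and let $z$ vary near $b/y_r$. Then
$y_i z \in (a,b)$ for $i < r$, so $f-p$ vanishes near $b$, contrary to
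maximality. If $a > 0$, letting $z$ vary near $a/y_0$ shows likewise that $f-p$
vanishes near $a$. Hence $(a,b) = (0,\rho)$.

For (2), let $r \leq N$ be least such that some $r$-minor on $[u_1,u_N]^2$
vanishes. If $r = N$, we apply Lemma~\ref{Lrectangle} to $\det f[\bu\bu^T]$ and
conclude by Lemma~\ref{Lhankel}(2).

If $r < N$ then, by (1), it suffices to find some interval on which $f$ is a
power sum of length less than $r$. When $r = 1$, we have $f(x^2) = 0$ for some
positive $x \in X$, and bordering gives $f(xy) = 0$ for all $y \in X$. When
$r \geq 2$, Lemma~\ref{Lrectangle} provides a rectangle on which all $r$-minors
vanish. Let $(x,y)$ be an interior point of it and put $\lambda := \sqrt{x/y}$.
The map $(s,t) \mapsto (\lambda s, t/\lambda)$ leaves $f(st)$ unchanged, and it
sends $W \times W$ into the rectangle if $W$ is a small open interval about
$\sqrt{xy}$. Now Lemma~\ref{Lhankel}(2) applies to $W$.
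\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain} in rank one]
We may write $A = \bu\bu^T$ with $0 \leq u_1 < \cdots < u_N$. Part (1) is
Theorem~\ref{Trigid}(2), except when $u_1 = 0 = f(0)$. In that case the first
row and column of $f[A]$ are zero. If the remaining block were singular then,
by bordering, $f[\bu\bu^T]$ would stay singular when $u_1$ is replaced by any
$\epsilon \in (0,u_2)$. Then $f$ would be a power sum of length less than $N$
on each interval $(\epsilon^2,u_N^2)$, and so on $J(A)$.

For (2), continuity gives
$f[A] = \sum_{\alpha \in S} c_\alpha \bu^{\circ\alpha} (\bu^{\circ\alpha})^T$,
the exponents being non-negative if $u_1 = 0$. Also, $\cK_\alpha(A)$ is the
orthogonal complement of $\bu^{\circ\alpha}$. If $|S| < N$ then the vectors
$\bu^{\circ\alpha}$ are linearly independent, because $\bu$ has at least $N-1$
distinct positive entries, and the formula follows. If $|S| \geq N$ then it
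follows from part (1); in the exceptional case there, all the exponents are
positive, so the first coordinate vector lies in each $\cK_\alpha(A)$.
\end{proof}

\section{Kernels for matrices of arbitrary rank}\label{Sall}

The first part of Theorem~\ref{Tmain} will be deduced from the following
statement, which is arranged for induction on $N$.

\begin{proposition}\label{Psingular}
Let $f$ be an $N$-preserver on $I$, where $N \geq 2$. Let $A \in \cP_n(I)$ have
distinct rows, with $f(0) \neq 0$ if one of them is zero, and suppose $f[A]$ is
singular.
\begin{enumerate}
\item If $n < N$ then $f$ is a power sum of length less than $n$ on $(0,\rho)$.
\item If $n = N$ then $f$ is a power sum of length less than $N$ on $J(A)$.
\end{enumerate}
\end{proposition}

The induction passes from $f$ to $f'$. This is made possible by the work of
Bouthat and Guillot, which we now recall. Let $\theta := x \, \rd/\rd x$ and
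$\cH_N(f;x) := (\theta^{i+j} f(x))_{i,j=0}^{N-1}$.

\begin{theorem}[{\cite[Theorems~1.1 and~3.2, Proposition~3.1,
Remark~4.2]{BG}}]\label{TBG}
Let $N \geq 1$ and $I = (0,\rho)$.
\begin{enumerate}
\item A function $f \in C^{2N-2}(I)$ is a rank-one $N$-preserver if and only if
$\cH_N(f;x)$ is positive semidefinite for all $x \in I$. It is an $N$-preserver
if and only if, in addition, $f^{(k)} \geq 0$ on $I$ for $0 \leq k < N$.
\item If $N \geq 3$ and $f \in C^{2N-2}(I)$ is an $N$-preserver, then $f'$ is
an $(N-1)$-preserver.
\item If $N \geq 2$ then every $N$-preserver belongs to $C^{2N-4}(I)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{Lbasic}
Let $f$ be an $N$-preserver on $I$, where $N \geq 2$.
\begin{enumerate}
\item The function $f$ extends to an $N$-preserver on $I \cup \{0\}$. It is
either identically zero or positive on $I \setminus \{0\}$.
\item If $A \in \cP_2(I)$ is invertible and $f[A]$ is singular, then $f$ is
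constant on $J(A)$.
\item If $N \geq 3$ then $f$ is continuously differentiable on $[0,\rho)$ and
$f'$ is an $(N-1)$-preserver there.
\end{enumerate}
\end{lemma}

\begin{proof}
Testing on $2 \times 2$ matrices shows that $f$ is non-negative and
non-decreasing, with $f(\sqrt{xy})^2 \leq f(x)f(y)$. In particular,
$t \mapsto f(e^t)$ is convex, and $f$ has a finite limit at $0$. The continuous
extension is an $N$-preserver because $\cP_N((0,\rho))$ is dense in
$\cP_N(I \cup \{0\})$. If $f(a) = 0$ for some $a > 0$ then $f$ vanishes on
$(0,a)$, and hence everywhere, by Theorem~\ref{Trigid}(1).

For (2), we may suppose that $f$ is not identically zero and that
$A = \left(\begin{smallmatrix} a & b \\ b & c \end{smallmatrix}\right)$ with
$0 < a \leq c$. If $b^2/a < x < c$ then $f(a)f(x) \geq f(b)^2 = f(a)f(c)$. Thus
$f$ is constant on $(b^2/a,c]$. As $t \mapsto f(e^t)$ is convex and
non-decreasing, $f$ is constant on $(0,c]$.

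For (3), we have $f \in C^1((0,\rho))$ by Theorem~\ref{TBG}(3). As in
\cite{BG}, let $f_\epsilon(x) := \int f(e^{-s}x) \eta_\epsilon(s) \,\rd s$,
where $\eta_\epsilon$ is a smooth probability density supported in
$(0,\epsilon)$. Each $f_\epsilon$ is a smooth $N$-preserver, so $f'_\epsilon$
is an $(N-1)$-preserver on $(0,\rho)$, and so is the pointwise limit $f'$. Now
apply (1) to $f'$.
\end{proof}

For the proofs of Proposition~\ref{Psingular} and Theorem~\ref{Tmain}, we may
therefore assume that $0 \in I$.

We next recall the integral identity of FitzGerald and Horn \cite{FH}, which
was used to prove definiteness in \cite{Jain,BGKP2}. Write $A \in \cP_n(\C)$ as
a Gram matrix, $a_{kl} = \langle \bx_k,\bx_l \rangle$, using real vectors if
$A$ is real. The rows of $A$ satisfy the same linear relations as the vectors
$\bx_k$. In particular, if $A$ has distinct rows then so do its principal
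submatrices.

Fix $i$ such that $\bx_i \neq 0$, let $\bz$ be the $i$th column of $A$ divided
by $\sqrt{a_{ii}}$, and set
\[
B := A - \bz\bz^*, \quad
\Gamma = \Gamma_i := \{ k : \bx_k \text{ is not a multiple of } \bx_i \}, \quad
A_t := (\bz\bz^* + tB)_\Gamma,
\]
where the subscript $\Gamma$ denotes restriction to these indices. The matrix
$B$ is the Gram matrix of the projections of the $\bx_k$ onto $\bx_i^\perp$.
Thus $B$ vanishes outside $\Gamma \times \Gamma$, and $B_\Gamma$ has positive
diagonal entries.

For $0 < t < 1$, let $G_t$ be the invertible self-adjoint map that fixes
$\bx_i$ and multiplies $\bx_i^\perp$ by $\sqrt{t}$. Then $A_t$ is the Gram
matrix of $(G_t\bx_k)_{k \in \Gamma}$. Its rows are therefore non-zero, and are
distinct if those of $A$ are. Its entries have modulus less than
$\max_k a_{kk}$, and are non-negative if those of $A$ are. The fundamental
theorem of calculus, applied to each entry, gives
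\begin{equation}\label{EFH}
\bv^* f[A] \bv = \bv^* f[\bz\bz^*] \bv +
\int_0^1 \bv_\Gamma^* \bigl( B_\Gamma \circ f'[A_t] \bigr) \bv_\Gamma \,\rd t.
\end{equation}
This is valid for every polynomial $f$, and also in the setting of the next
lemma.

\begin{lemma}\label{Ldescent}
Let $f$ be an $N$-preserver on $I$, where $N \geq 3$, and let $A \in \cP_n(I)$
have rank at least two, where $n \leq N$. If $f[A]\bv = 0$ then
\[
\bigl( v_k \langle \bx_k,\bw \rangle \bigr)_{k \in \Gamma} \in \ker f'[A_t]
\qquad \text{for all } \bw \perp \bx_i \text{ and } t \in (0,1).
\]
In particular, $f'[A_t]$ is singular if $\bv_\Gamma \neq 0$.
\end{lemma}

\begin{proof}
Since $|\Gamma| \leq N-1$, the matrix $f'[A_t]$ is positive semidefinite, by
Lemma~\ref{Lbasic}(3). The integrand in \eqref{EFH} is the sum of the values of
its quadratic form at the displayed vectors, as $\bw$ runs through an
orthonormal basis of $\bx_i^\perp$. These values are non-negative and
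continuous in $t$, and $\bv^T f[\bz\bz^T] \bv \geq 0$. Hence they all vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Psingular}]
We use induction on $N$. Part (1) holds for $n = 1$ by Lemma~\ref{Lbasic}(1).
For $2 \leq n < N$, it follows from part (2) in dimension $n$ and
Theorem~\ref{Trigid}(1).

For part (2), the rank-one case is Theorem~\ref{Trigid}(2), and the remaining
case with $N = 2$ is Lemma~\ref{Lbasic}(2). Suppose, then, that $N \geq 3$ and
$A$ has rank at least two, and let $\bv \in \ker f[A]$ be non-zero. If $\bv$
has a zero entry then part (1) applies to a proper principal submatrix, and we
are done. Otherwise, Lemma~\ref{Ldescent} shows that $f'[A_t]$ is singular for
all $t \in (0,1)$ and every choice of $i$ with $\bx_i \neq 0$.

We claim that $f'$ is a power sum of length less than $N-1$ on $J(A)$. If
$|\Gamma_i| < N-1$ for some such $i$, this follows from part (1) for the
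$(N-1)$-preserver $f'$. If not, the vectors $\bx_k$ are pairwise linearly
independent, and we choose $i$ with $a_{ii}$ least. Then $A_t$ has size $N-1$
and rank at least two, so $f'$ is a power sum of length less than $N-1$ on
$J(A_t)$, by induction. These intervals have left end point $0$ and increase to
$J(A)$ as $t \to 1$, which proves the claim.

As $f'$ is bounded near $0$, its exponents are non-negative. Integrating adds
at most one term, a constant, so $f$ is a power sum of length less than $N$ on
$J(A)$.
\end{proof}

\subsection{Separating the exponents}

To prove the second part of Theorem~\ref{Tmain}, we describe $\cK_\alpha(A)$ in
a way that is compatible with differentiation. Let $A \in \cP_n([0,\infty))$ be
the Gram matrix of vectors $\bx_1$, \ldots, $\bx_n$ in a Euclidean space. The
open cone
\[
\Omega := \{ \by : \langle \bx_k,\by \rangle > 0
\text{ whenever } \bx_k \neq 0 \}
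\]
contains $\sum_k \bx_k$, and its closure contains each $\bx_k$. For
$\bv \in \R^n$ and $\alpha \geq 0$, let
\[
\phi_\alpha(\by) := \sum_{k=1}^n v_k \langle \bx_k,\by \rangle^\alpha
\qquad (\by \in \overline{\Omega}).
\]

\begin{lemma}\label{Lridge}
The vector $\bv$ lies in $\cK_\alpha(A)$ if and only if $\phi_\alpha$ vanishes
on $\Omega$. Moreover, $\cK_\alpha(A) \subseteq \ker A^{\circ\alpha}$.
\end{lemma}

\begin{proof}
We have $(A^{\circ\alpha}\bv)_l = \phi_\alpha(\bx_l)$, so
$A^{\circ\alpha}\bv = 0$ whenever $\phi_\alpha$ vanishes on $\Omega$. For
$\alpha \in \Z_+$ the converse also holds: if
$\tau := \sum_k v_k \bx_k^{\otimes\alpha}$ then
$\bv^T A^{\circ\alpha} \bv = \|\tau\|^2$ and
$\phi_\alpha(\by) = \langle \tau,\by^{\otimes\alpha} \rangle$.

Now let $\alpha \notin \Z_+$. The vectors in each class $C$ of
Definition~\ref{Dsetup}(4) are positive multiples of a unit vector $\be_C$, so
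\[
\phi_\alpha(\by) = \sum_C b_C \langle \be_C,\by \rangle^\alpha,
\qquad \text{where } b_C := \sum_{k \in C} a_{kk}^{\alpha/2} v_k.
\]
It remains to see that the functions $\langle \be_C,\cdot \rangle^\alpha$ are
linearly independent on $\Omega$, for which we use the usual argument for ridge
functions. Fix $C$ and, for each $C' \neq C$, differentiate once in a direction
orthogonal to $\be_{C'}$ but not to $\be_C$. This annihilates each of the
functions except the one belonging to $C$, which survives because
$\alpha \notin \Z_+$.
\end{proof}

\begin{proposition}\label{Pseparate}
Let $f$ be an $N$-preserver on $I$, where $N \geq 2$, and suppose $f$ is a
power sum on $(0,\rho)$ with set of exponents $S$. If $n \leq N$ and
$A \in \cP_n(I)$ has distinct rows, then
$\ker f[A] = \bigcap_{\alpha \in S} \cK_\alpha(A)$.
\end{proposition}

\begin{proof}
The exponents are non-negative, since $f$ is bounded near $0$. By
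Lemma~\ref{Lridge}, the intersection is contained in $\ker f[A]$. The reverse
inclusion follows from Lemma~\ref{Lbasic}(1) if $n = 1$, and from
Section~\ref{Sone} if $n \geq 2$ and $A$ has rank one. For matrices of higher
rank, we use induction on $N$. Let $\bv \in \ker f[A]$ be non-zero. If $N = 2$
then $f$ is constant, by Lemma~\ref{Lbasic}(2), and the result is clear.

Let $N \geq 3$ and $\alpha \in S \setminus \{0\}$. Fix $t \in (0,1)$, an index
$i$ with $\bx_i \neq 0$ and a vector $\bw \perp \bx_i$. By Lemma~\ref{Ldescent}
and the inductive hypothesis for $f'$, the vector
$(v_k \langle \bx_k,\bw \rangle)_{k \in \Gamma}$ lies in $\cK_{\alpha-1}(A_t)$.
Given $\by \in \Omega$, we apply Lemma~\ref{Lridge} to the vectors $G_t\bx_k$
at the point $G_t^{-1}\by$, and find that
\[
\langle \nabla\phi_\alpha(\by),\bw \rangle =
\alpha \sum_{k \in \Gamma} v_k \langle \bx_k,\bw \rangle
\langle \bx_k,\by \rangle^{\alpha-1} = 0.
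\]
Thus $\nabla\phi_\alpha(\by)$ is a multiple of every non-zero $\bx_i$. Two of
these vectors are linearly independent, so the gradient is zero. Euler's
identity
$\alpha\phi_\alpha(\by) = \langle \nabla\phi_\alpha(\by),\by \rangle$ now shows
that $\phi_\alpha$ vanishes on $\Omega$. Hence $\bv \in \cK_\alpha(A)$ and
$A^{\circ\alpha}\bv = 0$ for every non-zero $\alpha \in S$. If $0 \in S$, the
equation $f[A]\bv = 0$ then gives $\bv \in \cK_0(A)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
We may assume that $A$ has rank at least two. Part (1) is
Proposition~\ref{Psingular}(2), unless $A$ has a zero row and $f(0) = 0$. In
that case, apply Proposition~\ref{Psingular}(1) to the matrix obtained by
deleting this row and column. Part (2) is Proposition~\ref{Pseparate} for the
restriction of $f$ to $[0,\max_i a_{ii}]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cpower}]
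We merge equal rows, as in \cite[Section~3]{BGKP2}. Write $A = \Pi A' \Pi^T$,
where $A' \in \cP_m(I)$ has distinct rows and $\Pi$ is an $N \times m$ matrix
of rank $m$ whose rows are coordinate vectors. Then $f[A] = \Pi f[A'] \Pi^T$,
and $\bv \in \cK_\alpha(A)$ if and only if $\Pi^T\bv \in \cK_\alpha(A')$. The
formula for the kernel thus follows from Proposition~\ref{Pseparate}. The
assertion about the rank follows from Theorem~\ref{Tmain}(1) in dimension $m$,
or from Lemma~\ref{Lbasic}(1) if $m = 1$.
\end{proof}

We finish this section by classifying the strict preservers.

\begin{corollary}\label{Cstrict}
Let $N \geq 2$. The following are equivalent for any function
$f : (0,\rho) \to \R$.
\begin{enumerate}
\item The matrix $f[A]$ is positive definite whenever $A \in \cP_N((0,\rho))$
has distinct rows.
\item The function $f$ is an $N$-preserver, and there is no interval on which
it is a power sum of length less than $N$.
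\end{enumerate}
If $f \in C^{2N-2}((0,\rho))$, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] The functions $f$, $f'$, \ldots, $f^{(N-1)}$ are non-negative, and
$\cH_N(f;x)$ is positive definite for all $x$ in a dense subset of $(0,\rho)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{Tmain} shows that (2) implies (1). Suppose (1) holds. Any family
of fewer than $N$ distinct Gram vectors can be enlarged by adding vectors
$t\bx_1$ with $0 < t < 1$, and repeating rows and columns does not affect
positive semidefiniteness. Hence $f$ preserves positivity on $\cP_N((0,\rho))$,
and so is an $N$-preserver. If $f$ were a power sum of length less than $N$ on
an interval $J$, then $f[A]$ would be singular for all $A \in \cP_N^1(J)$. This
gives (2).

By Theorem~\ref{TBG}(1), it remains to show that an $N$-preserver
$f \in C^{2N-2}$ is a power sum of length less than $N$ on some interval if and
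only if $\det\cH_N(f;x)$ vanishes on some interval. Each power contributes a
matrix of rank one to $\cH_N$, which gives one implication. For the other,
$\det\cH_N(f;e^t)$ is the Wronskian of $\varphi$, $\varphi'$, \ldots,
$\varphi^{(N-1)}$, where $\varphi(t) := f(e^t)$. Functions whose Wronskian
vanishes on an interval are linearly dependent on a subinterval. There
$\varphi$, and with it each small translate of $\varphi$, solves one linear
differential equation of order less than $N$ with constant coefficients. Hence
all $N$-minors vanish on some square $W \times W$, and Lemma~\ref{Lhankel}(2)
applies.
\end{proof}

\section{Positive definiteness at the threshold on the complex disc}\label{Sdisc}

For complex matrices, total non-negativity is not available. We use instead the
expansion of Hadamard powers in hook Schur polynomials from \cite{BGKP1},
together with the Perron--Frobenius theorem. We also use the fact that
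$B \circ H$ is positive definite if $H$ is positive definite and $B$ is
positive semidefinite with positive diagonal entries \cite[Theorem~7.5.3]{HJ}.

\begin{proof}[Proof of Theorem~\ref{Tdisc}]
Division by $z^{n_0}$ does not affect preservation on $\cP_N^1((0,\rho))$. By
the fact just recalled, with $B = A^{\circ n_0}$, we may therefore assume that
$n_0 = 0$.

Suppose first that $A = \bu\bu^*$. By appending entries to $\bu$, we may take
$n = N$. The Vandermonde matrix $V$ with columns $\bu^{\circ 0}$, \ldots,
$\bu^{\circ(N-1)}$ is invertible, which settles the case where every $d_k$ is
zero. Otherwise, Cramer's rule gives
\[
\bu^{\circ k} = \sum_{j=0}^{N-1} (-1)^{N-1-j} s_{jk}(\bu) \, \bu^{\circ j}
\qquad (k \geq N),
\]
where $s_{jk}$ is the Schur polynomial of the partition $(k-N+1,1^{N-1-j})$, a
non-empty sum of monomials. Let $W(\bu)$ be the matrix with entries
$\sqrt{d_k/c_j} \, s_{jk}(\bu)$, where $0 \leq j < N$ and $k$ runs over the
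indices with $d_k > 0$. Then
\begin{equation}\label{Econgruence}
f[\bu\bu^*] = U \bigl( \Id - W(\bu)W(\bu)^* \bigr) U^*,
\quad \text{where } U := V \diag\bigl( (-1)^{N-1-j}\sqrt{c_j} \bigr).
\end{equation}
Applying this identity to vectors with distinct entries in $(0,\sqrt{\rho})$
and taking a limit, we see that $W_* := W(\sqrt{\rho}\,\bone)$ has operator
norm at most one.

The entries of $W_*$ are positive and dominate those of $W(\bu)$ in modulus.
The domination is strict in the row $j = N-1$. Indeed, $s_{N-1,k}$ is the sum
of all monomials of degree $m = k-N+1$, and equality would force these
monomials to be equal and non-zero. Then $u_1^m = u_1^{m-1}u_2$ would give
$u_1 = u_2$. The spectral radius of a matrix with positive entries strictly
exceeds that of any different non-negative matrix which it dominates entrywise.
Applying this to $W_*W_*^T$ gives $\|W(\bu)\| < \|W_*\| \leq 1$, so
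$f[\bu\bu^*]$ is positive definite, by \eqref{Econgruence}. By continuity, $f$
also preserves positivity on $\cP_N^1(\overline{D}(0,\rho))$.

For matrices of rank at least two, we use induction on $N$. Following the
descent argument of \cite{BG}, we write
\[
\cH_{N-1}(\theta f;x) = \int_0^x \cH_{N-1}(\theta^2 f;y) \, \frac{\rd y}{y}.
\]
The matrix in the integrand is a principal submatrix of $\cH_N(f;y)$. By
Theorem~\ref{TBG}(1), the polynomial $\theta f$, and hence $f'$, is a rank-one
$(N-1)$-preserver on $(0,\rho)$. Furthermore, $f'$ has the same form as $f$,
with $N-1$ in place of $N$.

It follows that the matrix $f'[A_t]$ in \eqref{EFH} is positive definite for
$0 < t < 1$. For $N \geq 3$, this is the inductive hypothesis. For $N = 2$, the
function $f'$ is non-negative on $[0,\rho)$ and is either a positive constant
or strictly decreasing, so it is positive there. As $B_\Gamma$ has positive
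diagonal entries, \eqref{EFH} shows that $\bv^* f[A] \bv > 0$ whenever
$\bv_\Gamma \neq 0$. If $\bv \neq 0$ and $\bv_\Gamma = 0$, then
$\bv^* f[A] \bv$ involves only the principal submatrix of $A$ indexed by the
complement of $\Gamma$. This has rank one and distinct rows, so again
$\bv^* f[A] \bv > 0$.
\end{proof}

Belton, Guillot, Khare and Putinar asked for which matrices $A$ the least
constant in the Loewner inequality $A^{\circ M} \leq C \, h[A]$ equals the
uniform constant $\cC$ \cite[Question~4.4]{BGKP2}. When $N \geq 2$, there are
none.

\begin{corollary}\label{Crayleigh}
Adopt the notation of Theorem~\ref{Told}, and allow the exponents in (b) to lie
in $\Z_+ \cup [N-2,\infty)$.
\begin{enumerate}
\item In each of (a), (b) and (c), the matrix $f[A]$ is positive definite for
all $c' \geq -\cC^{-1}$, provided the rows of $A$ are distinct and $n_0 = 0$
when one of them is zero.
\item For every matrix $A$ as in (b) or (c), there is a constant $C < \cC$ such
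that $A^{\circ M} \leq C \, h[A]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $A^{\circ M}$ is positive semidefinite, we may take $c' = -\cC^{-1}$.
Then $f$ preserves positivity and has length $N+1$, so (1) follows from
Theorems~\ref{Tmain} and~\ref{Tdisc}.

The inequality in (2) is unaffected if we merge equal rows and, when $n_0 > 0$,
delete a zero row and column. If no rows remain then there is nothing to prove.
Otherwise $f[A]$ is now positive definite, by Corollary~\ref{Cpower} or
Theorem~\ref{Tdisc}. Thus $h[A] \geq (\cC^{-1}+\epsilon) A^{\circ M}$ for some
$\epsilon > 0$.
\end{proof}

\section{Loss of rank for real and complex matrices}\label{Sloss}

The upper bound in Theorem~\ref{Tloss} is a consequence of bordering.

\begin{proof}[Proof of Theorem~\ref{Tloss}(1)]
The intersection is clearly contained in $\ker f[A]$. It suffices to show that
it contains every $\bv \in \ker f[A]$ with $v_N = 0$. Replace the Gram vector
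$\bx_N$ by $t\bx_l$, where $0 \leq t \leq 1$ and $1 \leq l \leq N$. The new
Gram matrix lies in $\cP_N(\Delta)$, so bordering gives
$\sum_j f(ta_{lj}) v_j = 0$. Hence $\sum_k c_k t^k A^{\circ k}\bv = 0$ for all
$t \in [0,1]$, and each coefficient vanishes.
\end{proof}

For the examples we use the extension principle of \cite{FH,BGKP1,KT}, which
follows from \eqref{EFH} and the Schur product theorem by induction on $N$.

\begin{lemma}\label{Lextend}
If $f$ is a real polynomial such that $f^{(l)}$ preserves positivity on
$\cP_{N-l}^1(\F)$ for $0 \leq l < N$, then $f$ preserves positivity on
$\cP_N(\F)$.
\end{lemma}

We write $\varphi_k$ for the coefficient of $z^k$ in a polynomial $\varphi$,
and set $E_\varphi(T) := \sum_k \varphi_k |T_k|^2$ for any sequence $T$. Given
$\bu$, $\bv \in \F^n$, let $T_k := \sum_i \overline{v_i} u_i^k$ and let $p$ be
a non-zero multiple of $\prod_i (z-u_i)$. Then
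\begin{equation}\label{Emoments}
\bv^* \varphi[\bu\bu^*] \bv = E_\varphi(T)
\qquad \text{and} \qquad
\sum_{j=0}^n p_j T_{k+j} = 0 \quad (k \geq 0).
\end{equation}

\subsection{An explicit complex example}

\begin{proof}[Proof of Theorem~\ref{Tloss}(2) for $\F = \C$, and for $N = 2$]
Let $\Sigma$ be the set of integers $k$ such that $0 \leq k \leq 4N-2$ and
$k \not\equiv -1 \pmod N$. Set
\[
f(z) := z^{N-1}(1-z^N)^2 + L \sum_{k \in \Sigma} z^k,
\qquad \text{where } L := 2N^2 (2N)!.
\]
The first $N$ coefficients of $f$ are positive. If
$u_j = \overline{v_j} = e^{2\pi\mathrm{i}j/N}$ for $1 \leq j \leq N$, then
$T_k = N$ when $k \equiv -1 \pmod N$ and $T_k = 0$ otherwise. Thus
$\bv^* f[\bu\bu^*] \bv = 0$. For $N = 2$ the vector $\bu$ is real, with one
negative entry. It remains to verify the hypothesis of Lemma~\ref{Lextend} over
$\C$. We normalise $p$ in \eqref{Emoments} so that $\max_j |p_j| = 1$.

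Let $l = 0$, so that $n = N$. Put $\delta := \max_{k \in \Sigma} |T_k|$ and
$(a,b,c) := (T_{N-1},T_{2N-1},T_{3N-1})$. If $0 < j < N$, the recurrences with
$k+j = N-1$, $2N-1$ and $3N-1$ each involve only one index outside $\Sigma$, so
\begin{equation}\label{Esmall}
|p_j a|, \ |p_j b|, \ |p_j c| \leq N\delta.
\end{equation}
The recurrences with $k = N-1$ and $k = 2N-1$ show that
$\epsilon_1 := p_0 a + p_N b$ and $\epsilon_2 := p_0 b + p_N c$ have modulus at
most $\delta \sum_{0<j<N} |p_j|$. Moreover,
\[
p_N (b^2 - ac) = b\epsilon_1 - a\epsilon_2
\qquad \text{and} \qquad
p_0 (b^2 - ac) = b\epsilon_2 - c\epsilon_1.
\]
If $|p_0| = 1$ or $|p_N| = 1$, these identities and \eqref{Esmall} give
$|b|^2 \leq |ac| + 2N^2\delta^2$. Otherwise, the same inequality follows
directly from \eqref{Esmall}. Hence
\[
E_f(T) \geq |a|^2 - 2|b|^2 + |c|^2 + L\delta^2 \geq (L - 4N^2)\delta^2 \geq 0.
\]

Now let $1 \leq l < N$ and $n = N-l$. The only negative coefficient of
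$f^{(l)}$ occurs in degree $m = 2N-1-l$ and has modulus at most $2(2N)!$. The
coefficients in the degrees $k$ with $0 < |k-m| \leq n$ are at least $L$.
Choose $j$ with $|p_j| = 1$. The recurrence beginning at $m-j$ bounds $|T_m|$
by $n$ times the largest $|T_k|$ among these degrees. Thus
$E_{f^{(l)}}(T) \geq 0$.
\end{proof}

\subsection{Real examples in every dimension}

Let $N \geq 3$. The idea is to give large coefficients to a set $\Lambda$ of
exponents, which confines any null vector to a neighbourhood of those with
$T_k = 0$ on $\Lambda$. We then choose the other coefficients so that
positivity is first lost at a vector $\bu$ with distinct entries.

Let $\Lambda = \{ k_0 < \cdots < k_{2N-4} \}$ be a set of integers such that
\begin{equation}\label{Eparity}
k_0 \geq N \qquad \text{and} \qquad k_j \equiv \lceil j/2 \rceil \pmod 2.
\end{equation}
Each parity occurs at least $N-2$ times. By a \emph{solution} we mean an
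exponential polynomial $R$ of order $N-1$, with all its bases in $(0,1)$, such
that the sequence
\[
T^R_k := 1 + (-1)^k R(k)
\]
vanishes on $\Lambda$. A solution is \emph{simple} if it has $N-1$ distinct
bases.

\begin{lemma}\label{Lsolutions}
The set $\Lambda$ may be chosen so that a simple solution exists. For any
$\Lambda$ as in \eqref{Eparity}, the following hold.
\begin{enumerate}
\item Let $P$ and $Q$ be exponential polynomials, not both zero, whose orders
sum to at most $N$. If $T_k = P(k) + (-1)^k Q(k)$ vanishes on $\Lambda$, then
the orders sum to $N$ and $T_k = c s^k T^R_k$ for some solution $R$ and
non-zero real numbers $c$ and $s$.
\item Distinct solutions have no base in common, and only finitely many
solutions are not simple.
\end{enumerate}
\end{lemma}

\begin{proof}
For existence, consider $-C \, 2^{-t} \prod_{i=1}^{N-2} (2^{-t} - 2^{-i})$,
where $C > 0$. This has $N-1$ distinct bases in $(0,1)$, is negative at $0$,
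changes sign at $1$, \ldots, $N-2$, and tends to zero at $+\infty$. For large
$C$, it therefore takes the values $-(-1)^{\lceil j/2 \rceil}$ at some points
$0 < t_0 < \cdots < t_{2N-4}$. The map that sends its $2N-2$ coefficients and
bases to its values at these points has surjective derivative, by
\eqref{Ezeros}. By the implicit function theorem, the same values are taken at
any nearby points by a nearby exponential polynomial $R_1$ of the same form. We
take these points to be $k_j/m$, with $m$ large and the $k_j$ as in
\eqref{Eparity}. Then $t \mapsto R_1(t/m)$ is a simple solution.

For (1), neither $P$ nor $Q$ is zero, as the other would have $2N-3 \geq N$
zeros. Neither $P+Q$ nor $P-Q$ is zero, as the other would have order at most
$\lfloor N/2 \rfloor$ and at least $N-2 \geq \lfloor N/2 \rfloor$ zeros.

We claim that $P+Q$ and $P-Q$ cannot both have $N-1$ real zeros, counted with
multiplicity. If they did, both would have order $N$, so $P$ and $Q$ would have
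no common base. A suitable product of $N-2$ operators $\rd/\rd t - \log r$
would then send $P \pm Q$ to $a r_1^t \pm b r_2^t$, with $ab \neq 0$. By
Rolle's theorem, both of these functions would have a real zero, which is
impossible.

Hence $P^2 - Q^2$ has at most $2N-3$ real zeros. Its zeros are therefore
exactly the $k_j$, and they are simple. In particular, $PQ$ is non-zero at
$k_j$, with sign $-(-1)^{k_j}$. It follows that $PQ$ has a zero in each
interval $(k_{2i},k_{2i+1})$, where $0 \leq i \leq N-3$. The function
$P^2 - Q^2$ has one and the same sign on these intervals and on
$(k_{2N-4},\infty)$. Multiplying $T_k$ by $(-1)^k$ exchanges $P$ and $Q$, so we
may assume this sign is negative.

The $N-2$ zeros just found are then zeros of $P$. Thus $P$ has order $N-1$ and
$Q(t) = c r^t$. The exponential polynomial $R := P/Q$ has order $N-1$ and is
bounded at $+\infty$. Its bases are therefore less than $1$, apart from a
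possible constant term. Since $R(k_{2i-1}) = R(k_{2i})$ for
$1 \leq i \leq N-2$, the derivative $R'$ has $N-2$ zeros, and \eqref{Ezeros}
rules out a constant term. So $R$ is a solution and $T_k = c(-r)^k T^R_k$.

For (2), the difference of two solutions with a common base has order at most
$2N-3$ and vanishes on $\Lambda$, so it is zero. Next, consider the solutions
$\sum_{l=1}^d \pi_l(t) r_l^t$ with $r_1 < \cdots < r_d$, where $d \leq N-2$ and
the degrees of the $\pi_l$ are fixed. Their coefficients and bases form a
semialgebraic set. Any non-trivial linear combination of the partial
derivatives with respect to these parameters is a non-zero exponential
polynomial of order at most $N-1+d \leq 2N-3$, which cannot vanish on
$\Lambda$. The defining equations thus have injective derivative, so each point
of the set is isolated. A semialgebraic set has finitely many connected
components \cite[Section~2.4]{BCR}, so this set is finite.
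\end{proof}

Fix $\Lambda$ together with a simple solution $R_0$. The next lemma separates
$R_0$ from all the solutions that are not simple, at every scale.

\begin{lemma}\label{Lseparator}
There is a real polynomial $g$, divisible by $z^N$, such that
$E_g(T^{R_0}) < 0$, whereas $\sum_k g_k (T^R_k)^2 s^k \geq 0$ for all $s > 0$
and every solution $R$ that is not simple.
\end{lemma}

\begin{proof}
Let $\Xi \subseteq (0,1)$ be the finite set of bases of the solutions that are
not simple, and let $r$ be the largest base of $R_0$, so that $r \notin \Xi$.
By Hermite interpolation, there is a real polynomial $b$ such that
$\gamma(z) := (z-1)^2 b(z)$ has the following properties: $\gamma(-r) = 1$ and,
for all $\xi$, $\xi' \in \Xi$, the polynomial $\gamma$ vanishes to order at
least $2N$ at $-\xi$, while $\gamma - 1$ does so at $\xi\xi'$.

The polynomial $b$ is positive at each point $\xi\xi'$. Let $w$ be the monic
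polynomial whose roots are the interpolation nodes. Adding to $b$ a large
multiple of a high even power of $w$, we may assume that $b$ is positive on
$[0,\infty)$. We take $g := z^m \gamma$, with $m \geq N$ to be chosen.

Let $R$ be a solution that is not simple and put $\tau_k := (-1)^k R(k)$. Then
\[
s^{-m} \sum_k g_k (T^R_k)^2 s^k = \gamma(s) + \tau_m^2 + \epsilon_m(s),
\]
where
\[
\epsilon_m(s) := 2 \sum_j \gamma_j \tau_{m+j} s^j +
\sum_j (\gamma-1)_j \, \tau_{m+j}^2 s^j.
\]
As functions of $j$, the sequences $\tau_{m+j}$ and $\tau_{m+j}^2$ are linear
combinations of terms $j^i(-\xi)^j$ and $j^i(\xi\xi')^j$, respectively, with
$i \leq 2N-4$. Since $\sum_j \varphi_j j^i x^j = \theta^i \varphi(x)$ for any
polynomial $\varphi$, the interpolation conditions give
$\epsilon_m(1) = \epsilon_m'(1) = 0$. Thus $\epsilon_m(s)/(s-1)^2$ is a
polynomial of degree at most $\deg b$, and its coefficients tend to zero as
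$m \to \infty$. For all large $m$, it follows that $|\epsilon_m| \leq \gamma$
on $[0,\infty)$, simultaneously for the finitely many $R$ in question.

Finally, if $a \neq 0$ is the coefficient of $r^t$ in $R_0$ then
$E_g(T^{R_0}) = 2a(-r)^m + o(r^m)$, because $\gamma(1) = 0$. This is negative
for all large $m$ of one parity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tloss}(2) for $\F = \R$ and $N \geq 3$]
Let $g$ be as in Lemma~\ref{Lseparator} and set
\[
M := N + \max\{ \deg g, k_{2N-4} \}, \qquad
h(z) := \sum_{k \in \Lambda} z^k, \qquad
q(z) := \sum_{k=0}^M z^k.
\]
For $0 \leq l < N$, let $\cX_l$ be the set of pairs of real unit vectors
$p = (p_0,\ldots,p_{N-l})$ and $T = (T_0,\ldots,T_{M-l})$ such that the
polynomial $p$ has no non-real roots and
\[
\sum_{j=0}^{N-l} p_j T_{k+j} = 0 \qquad (0 \leq k \leq M-N).
\]
This set is compact, by Hurwitz's theorem. By \eqref{Emoments}, a real
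polynomial $\varphi$ of degree at most $M-l$ preserves positivity on
$\cP^1_{N-l}(\R)$ if $E_\varphi \geq 0$ on $\cX_l$. Discarding any zero
coefficients at either end of $p$ and solving the recurrence, we obtain
\begin{equation}\label{Esolve}
T_k = P(k) + (-1)^k Q(k) \qquad (N-l \leq k \leq M-N),
\end{equation}
where the exponential polynomials $P$ and $Q$ arise from the positive and
negative roots of $p$, and their orders sum to at most $N-l$. This range of $k$
contains all the exponents of $h^{(l)}$ and $g^{(l)}$.

For each positive integer $L$, let
\[
\lambda_L := -\min_{\cX_0} E_{Lh+g}
\qquad \text{and} \qquad
f_L := Lh + g + \lambda_L q.
\]
Testing with the normalised truncation of $T^{R_0}$ shows that
$\lambda_L \geq \lambda$ for some $\lambda > 0$ independent of $L$. The first
$N$ coefficients of $f_L$ equal $\lambda_L$, so they are positive. Since
$E_q = 1$ on $\cX_0$, we have $E_{f_L} \geq 0$ there, with equality at some
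point $(p^L,T^L)$.

We next check the derivatives. Let $1 \leq l < N$ and suppose
$E_{h^{(l)}}(T) = 0$ at a point of $\cX_l$. Then $T_{k-l} = 0$ for
$k \in \Lambda$. As $N-l < N$, Lemma~\ref{Lsolutions}(1), applied after this
shift of index, shows that $P = Q = 0$ in \eqref{Esolve}. Hence
$E_{g^{(l)}}(T) = 0$, and $E_{g^{(l)} + \lambda q^{(l)}}$ is positive at this
point. By compactness,
\[
E_{f_L^{(l)}} \geq L E_{h^{(l)}} + E_{g^{(l)} + \lambda q^{(l)}} > 0
\qquad \text{on } \cX_l
\]
for all large $L$. Lemma~\ref{Lextend} now shows that $f_L$ preserves
positivity on $\cP_N(\R)$ for all large $L$.

It remains to locate the points $(p^L,T^L)$. They converge along a subsequence
to some $(p,T) \in \cX_0$. Since $L E_h(T^L) + E_g(T^L) \leq -\lambda$, we have
$E_h(T) = 0$ and $E_g(T) < 0$. By \eqref{Esolve} and
Lemma~\ref{Lsolutions}(1), we have $T_k = c s^k T^R_k$ for $N \leq k \leq M-N$,
and the solution $R$ is simple, by Lemma~\ref{Lseparator}. The roots of $p$ are
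therefore $s$ and the $N-1$ numbers $-sr$, where $r$ runs over the bases of
$R$.

For all large $L$ in the subsequence, $p^L$ likewise has $N$ distinct non-zero
real roots $u_1$, \ldots, $u_N$, one of which differs in sign from all the
others. Consequently $T^L_k = \sum_i v_i u_i^k$ for $0 \leq k \leq M$ and some
non-zero $\bv \in \R^N$, and
\[
\bv^T f_L[\bu\bu^T] \bv = E_{f_L}(T^L) = 0.
\]
Thus $f_L[\bu\bu^T]$ is singular. Replacing $\bu$ by $-\bu$ if necessary
completes the proof.
\end{proof}

\subsection{List of symbols}

\begin{itemize}
\item $\Z_+$ is the set of non-negative integers, $\bone$ is the vector of
ones, and $\overline{D}(0,\rho) = \{ z \in \C : |z| \leq \rho \}$.
\item $I$ is a real interval with $(0,\rho) \subseteq I \subseteq [0,\rho]$.
\item $\cP_N(\Delta)$ consists of the positive semidefinite $N \times N$
matrices with entries in $\Delta$, and $\cP_N^1(\Delta)$ of those with rank at
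most one.
\item $f[A]$, $A^{\circ\alpha}$ and $A \circ B$ denote entrywise images, powers
and products.
\item $J(A)$ and $\cK_\alpha(A)$ are the interval and subspace of
Definition~\ref{Dsetup}.
\item $\theta = x \, \rd/\rd x$ and
$\cH_N(f;x) = (\theta^{i+j} f(x))_{i,j=0}^{N-1}$.
\item $\bz$, $B$, $\Gamma$, $A_t$ and $G_t$ are introduced before \eqref{EFH}.
\item $E_\varphi(T) = \sum_k \varphi_k |T_k|^2$ is the quadratic form in
\eqref{Emoments}.
\end{itemize}

\end{document}
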